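# Exact motional narrowing law for Frenkel chains with configurational disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the absorption line of a Frenkel chain whose molecules have independent random displacements of small size $\sigma$. The displacements may be three-dimensional and non-Gaussian, and all dipolar couplings are kept. We prove that the chain behaves as if it had a white-noise potential of strength $D\sigma^4$, and we give $D$ explicitly. Double scattering contributes to $D$ at leading order. For nearest-neighbor coupling and Gaussian displacements, it replaces the known narrowing law $1728J^2\sigma^4/N$ by $3564J^2\sigma^4/N$. We obtain the limiting line shape for short, intermediate and infinite rings. For the full dipolar chain, the width scales as $\sigma^{8/3}|\ln\sigma|^{-1/3}$ and the radiative rate enhancement as $\sigma^{-4/3}|\ln\sigma|^{2/3}$, with exact prefactors.

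## I. INTRODUCTION

An exciton shared by $N$ molecules averages over their random energies, so its absorption line is narrower than that of a monomer by a factor $\sqrt N$ [1]. In a long chain the narrowing stops at a number $N^*$ of coherently bound molecules. For diagonal disorder, the band edge is then described by a particle in a white-noise potential, whose density of states and spectral function are known [2–4]. Later work studied the scaling of the optically active states [5] and treated random transition dipoles in the coherent-potential approximation [6].

Random positions behave differently, as Fidder, Knoester and Wiersma found numerically [7]. Malyshev and Domínguez-Adame [8] explained why: the terms linear in the displacements cancel in the diagonal elements of the exciton scattering matrix. They computed the variance of these elements, $1728J^2\sigma^4/N$ in the nearest-neighbor approximation, and identified it with the squared width of the level. Comparing it with the level spacing, they estimated $N^*\sim\sigma^{-4/3}$ and a linewidth of order $\sigma^{8/3}$. They also included the logarithm in the dipolar dispersion [9] in this estimate. We know of no derivation of the line shape for this model, and of no proof of these exponents.

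The purpose of this paper is to supply both, and doing so changes the narrowing law itself. The linear terms couple the bright state to a state of momentum $k$ with an amplitude proportional to $\sigma k$, while the energy denominator is about $k^2$. Double scattering through the whole band therefore fluctuates as strongly as the diagonal element, however small $\sigma$ is.

We remove the linear terms by an exponential change of the wave function. This device is familiar from homogenization and from equations with singular noise [10]. We also use the localization formula for quadratic forms [11] and the Feynman–Kac representation by local times [12].

## II. DESCRIPTION OF THE MODEL

Molecule $n$ sits at $n\mathbf e+\sigma\xi_n$, where $\mathbf e$ is the unit vector along the chain. The vectors $\xi_n\in\mathbb R^3$ are independent and identically distributed, with zero mean, covariance matrix $S$, and finite moments of all orders. A ring of $N$ molecules is obtained by continuing $\xi_n$ and the wave function with period $N$. In units of the nearest-neighbor coupling $J$,

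$$
(H\psi)_n=-\sum_r c_{n,r}\psi_{n+r},\qquad c_{n,r}=f(r\mathbf e+\sigma\Delta_r\xi_n),\qquad \Delta_ru_n=u_{n+r}-u_n. \tag{1}
$$

Unless stated otherwise, sums over $r$ run over $0<|r|\le R$, with $1\le R\le\infty$. The function $f$ is even, smooth away from the origin, and homogeneous of degree $-\mu$, with $\mu>5/2$. We set $f(\mathbf e)=1$ and $f(0)=0$.

This class includes the full interaction of parallel dipoles ($\mu=3$, $R=\infty$). The model of Ref. [8] has $f(x)=|x|^{-3}$ and Gaussian displacements along $\mathbf e$. Reversing the sign of $J$ only mirrors the spectrum.

Let $E_1\le E_2\le\dots$ be the eigenvalues of $H$, and let $F_\nu=|\sum_n\psi_\nu(n)|^2$ be the oscillator strengths of the normalized eigenstates. Thus $\sum_\nu F_\nu=N$. At $\sigma=0$ the energies are $E_0+\epsilon(k)$, where

$$
E_0=-\sum_r|r|^{-\mu},\qquad \epsilon(k)=\sum_r|r|^{-\mu}(1-\cos kr).
$$

As $k\to0$,

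$$
\epsilon(k)\simeq
\begin{cases}
Bk^2,\quad B=\tfrac12\sum_r|r|^{2-\mu}, & R<\infty\text{ or }\mu>3,\\
k^2\ln(1/|k|), & R=\infty,\ \mu=3,\\
B|k|^{\mu-1},\quad B=2\int_0^\infty(1-\cos u)u^{-\mu}du, & R=\infty,\ \mu<3.
\end{cases} \tag{2}
$$

Put $\alpha=2$ in the first two cases and $\alpha=\mu-1$ in the third, so that $\alpha>3/2$. Splitting the sums at $|r|=1/|k|$ gives, for $|k|\le\pi$,

$$
\epsilon(k)\ge ck^2,\qquad |k\epsilon'(k)|\le C\epsilon(k),\qquad \sum_r|r|^{-\mu}\min(1,k^2r^2)\le C\epsilon(k). \tag{3}
$$

Throughout, $c$ and $C$ denote positive constants.

On the ring we use the scalar product $\langle g,g'\rangle=N^{-1}\sum_n\bar g_ng'_n$ and the Fourier coefficients $\hat g_k=N^{-1}\sum_ng_ne^{-ikn}$. We also label these by $j$, where $k=2\pi j/N$ and $-N/2<j\le N/2$. This identifies $g$ with a trigonometric polynomial on a circle of unit length. Define $\|g\|_s^2=\sum_j(1+|j|)^{2s}|\hat g_j|^2$, let $H^s$ be the corresponding Sobolev space, and fix

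$$
\tfrac12<s<\tfrac{2\alpha+1}{8}. \tag{4}
$$

Since $\alpha>3/2$, such an $s$ exists, and it satisfies $s<(2\alpha-1)/4$ and $\alpha-2s>1/2$.

Because $s>1/2$, we have $\max|g|\le C\|g\|_s$ and $\|gg'\|_s\le C\|g\|_s\|g'\|_s$, both on the circle and uniformly on rings. Interpolation and Young's inequality then give, for $a>2s$ and any $\omega>0$,

$$
|\langle V,|g|^2\rangle|\le C\|V\|_{-s}\|g\|_s^2\le\omega\|g\|_{a/2}^2+C_\omega\|V\|_{-s}^{a/(a-2s)}\|g\|_0^2. \tag{5}
$$

Let $W$ be white noise on the unit circle; it belongs to $H^{-s}$ almost surely. By Eq. (5), the form

$$
\ell^{-\alpha}\sum_j|2\pi j|^\alpha|\hat g_j|^2+\ell^{-1/2}\langle W,|g|^2\rangle \tag{6}
$$

defines an operator $\mathcal H_\ell$ with discrete spectrum. It is the rescaled version of $(-\partial^2)^{\alpha/2}$ plus unit white noise on a circle of length $\ell$.

## III. MOTIONAL NARROWING EFFECT

### A. Effective disorder

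For any positive $h$, the substitution $\psi=hg$ gives the identity

$$
\langle\psi,H\psi\rangle=\frac1{2N}\sum_{n,r}c_{n,r}h_nh_{n+r}|\Delta_rg_n|^2+\langle U,|\psi|^2\rangle,\qquad U_n=\frac{(Hh)_n}{h_n}. \tag{7}
$$

We take $h=e^{\sigma\chi}$, where

$$
\hat\chi_k=\beta(k)\cdot\hat\xi_k,\qquad \beta(k)=\frac{ib(k)}{\epsilon(k)},\qquad b(k)=\sum_r\nabla f(r\mathbf e)\sin kr,
$$

and $\beta(0)=0$. Then $\chi$ is real, $|b(k)|\le C|k|$, and $|\beta(k)|\le C/|k|$.

Now expand $U_n=-\sum_rc_{n,r}e^{\sigma\Delta_r\chi_n}$ in $\sigma$. The linear term has Fourier coefficients $-ib\cdot\hat\xi_k+\epsilon\hat\chi_k=0$. Hence $U=E_0-\sigma^2Y+\dots$, with

$$
Y_n=\sum_r\Big[\tfrac12\Delta_r\xi_n^T\,\nabla^2f(r\mathbf e)\,\Delta_r\xi_n+\big(\nabla f(r\mathbf e)\cdot\Delta_r\xi_n\big)\Delta_r\chi_n+\tfrac12|r|^{-\mu}(\Delta_r\chi_n)^2\Big],
$$

where $\nabla^2f$ is the Hessian matrix. Writing $d_r(k)=e^{ikr}-1$, we obtain

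$$
\hat Y_q=\sum_k\hat\xi_k^\dagger M(k,k+q)\hat\xi_{k+q}, \tag{8}
$$

$$
M(k,k')=\sum_r\overline{d_r(k)}\,d_r(k')\Big[\tfrac12\nabla^2f(r\mathbf e)+\nabla f(r\mathbf e)\beta(k')^T+\tfrac12|r|^{-\mu}\overline{\beta(k)}\beta(k')^T\Big].
$$

The matrix $M$ is continuous for $k,k'\neq0$, and it is bounded. For its second term, use $|d_r(k')\beta(k')|\le C|r|$. Its third term is at most $|b(k)||b(k')|/\sqrt{\epsilon(k)\epsilon(k')}\le C$, by the Cauchy–Schwarz inequality.

At $k'=k\ne0$ the second term vanishes because $\nabla f$ is odd. This leaves

$$
\Phi(k)\equiv M(k,k)=\sum_r\nabla^2f(r\mathbf e)(1-\cos kr)+\frac{b(k)b(k)^T}{\epsilon(k)}. \tag{9}
$$

The first term describes the diagonal element considered in Ref. [8]. The second is the double scattering.

With $\phi_r=\int_{-\pi}^\pi\Phi(k)\cos(kr)\,dk/2\pi$, define

$$
D=\operatorname{Var}(\xi_0^T\phi_0\xi_0)+2\sum_{r\in\mathbb Z\setminus\{0\}}\operatorname{tr}(\phi_rS\phi_rS),\qquad E_c=E_0-\sigma^2\operatorname{tr}(\phi_0S). \tag{10}
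$$

We assume $D>0$.

**Lemma.** *Let $W^N=-\sqrt{N/D}\,(Y-\mathbb EY)$. As $N\to\infty$, $W^N$ converges in law to $W$ in $H^{-s}$, and $\mathbb E\|W^N\|_{-s}^2\le C$. Moreover, $\mathbb EY_n=\operatorname{tr}(\phi_0S)+O(N^{-1}\ln N)$.*

*Proof.* For independent centered vectors with bounded fourth moments, the variance of $\sum_{n,m}\xi_n^TA_{nm}\xi_m$ is at most $C\sum_{n,m}|A_{nm}|^2$. Applied to Eq. (8), with Parseval's identity, this gives

$$
N\operatorname{Var}\hat Y_q\le\frac CN\sum_k|M(k,k+q)|^2\le C. \tag{11}
$$

Since $2s>1$, the moment bound and tightness in $H^{-s}$ follow.

To identify the limit, consider finitely many $q=2\pi j/N$ with $j$ fixed. Replace $M(k,k+q)$ by $\Phi_m(k)=\sum_{|r|\le m}\phi_re^{ikr}$, including $r=0$. By the same variance bound, the mean square change in $\sqrt N(\hat Y_q-\mathbb E\hat Y_q)$ is asymptotically at most $C\int|\Phi-\Phi_m|^2dk$. This tends to zero as $m\to\infty$.

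After the replacement, $\hat Y_q$ is a Fourier coefficient of the finitely dependent stationary sequence $\sum_{|r|\le m}\xi_{n+r}^T\phi_r\xi_n$. The sum of its covariances is $D$ with the series in Eq. (10) cut at $|r|=m$. The central limit theorem for finitely dependent variables [13], followed by $m\to\infty$, gives the Fourier coefficients of white noise.

Finally, $\mathbb EY_n=N^{-1}\sum_{k\neq0}\operatorname{tr}(\Phi(k)S)$. Equation (3) implies $|\Phi'(k)|\le C/|k|$, so this Riemann sum has error $O(N^{-1}\ln N)$. ∎

### B. The narrowing law

The fluctuation of the effective potential averaged over $N$ molecules is $\gamma_N=\sigma^2\sqrt{D/N}$. Define $N^*$ as the largest solution of

$$
\epsilon(1/N^*)=\sigma^2\sqrt{D/N^*}\equiv\Gamma. \tag{12}
$$

In terms of $x_\nu=(E_\nu-E_c)/\Gamma$, the averaged absorption line and the integrated density of states are

$$
A_N=\frac1N\,\mathbb E\sum_\nu F_\nu\delta_{x_\nu},\qquad n_N(x)=\frac{N^*}N\,\mathbb E\,\#\{\nu:x_\nu\le x\}.
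$$

**Theorem.** *Let $\sigma\to0$ and $N\to\infty$.*

*(i) If $N/N^*\to0$, then $F_1/N\to1$ in probability, and $(E_1-E_c)/\gamma_N$ converges in law to a standard Gaussian variable.*

*(ii) If $N/N^*\to\ell\in(0,\infty)$, the $x_\nu$ converge in law to the eigenvalues of $\mathcal H_\ell$. The random measure $N^{-1}\sum_\nu F_\nu\delta_{x_\nu}$ converges in law to the spectral measure of the constant function for $\mathcal H_\ell$.*

*(iii) If $N/N^*\to\infty$, then $A_N$ converges weakly to a probability measure $\mathcal A$ that depends only on $\alpha$ and is not a point mass. It is determined by*

$$
\int e^{-tx}\mathcal A(dx)=\mathbb E\exp\Big(\tfrac12\int l_t(u)^2du\Big),\qquad t>0, \tag{13}
$$

*where $l_t$ is the local time of the process $X$ with generator $-(-\partial^2)^{\alpha/2}$. Also, $n_N$ converges to a function $\mathcal N$ that depends only on $\alpha$, at every continuity point of $\mathcal N$.*

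For $\alpha=2$, which includes the dipolar chain, $\mathcal A$ is Halperin's zero-momentum spectral function [3]. In that case $\mathcal N$ is the known integrated density of states of $-\partial^2$ plus unit white noise [2–4]:

$$
\mathcal N(x)^{-1}=\sqrt{2\pi}\int_0^\infty u^{-1/2}e^{-u^3/6-2xu}\,du.
$$

Part (iii) puts no upper bound on $N$, so it covers the thermodynamic limit taken before $\sigma\to0$. The rest of this Section proves the theorem.

### C. Short and intermediate rings

Suppose $N\le CN^*$. Equations (2) and (12) give $\sigma\le N^{-(2\alpha-1)/4+o(1)}$. We can therefore fix $\eta>0$ such that $\sigma N^{s+3\eta}\to0$.

For every $p\ge2$, the $L^p$ norm of a linear form in the $\xi_n$ is at most $C_p$ times the Euclidean norm of its coefficients (the Marcinkiewicz–Zygmund inequality). Since $|\beta(k)|\le C/|k|$, we have

$$
\frac1N\sum_k|d_r(k)\beta(k)|^2\le C|r|,\qquad \frac1N\sum_j(1+|j|)^{2s}|\beta(2\pi j/N)|^2\le CN^{2s}.
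$$

By the inequalities of Minkowski and Markov, the following bounds hold for all $n$ and $r$, outside an event of probability $O(N^{-p})$ for every $p$:

$$
|\xi_n|\le N^\eta,\qquad |\Delta_r\chi_n|\le N^\eta\min(|r|,N)^{1/2},\qquad \|\chi\|_s\le N^{s+\eta}. \tag{14}
$$

Under Eq. (14), both $\|h-1\|_s$ and $\|h^2-1\|_s$ tend to zero, and $c_{n,r}=|r|^{-\mu}(1+o(1))$ uniformly. Taylor's formula gives

$$
|U_n-E_0+\sigma^2Y_n|\le C\sigma^3N^{3\eta}\sum_r|r|^{3/2-\mu}=o(\gamma_N).
$$

By the Lemma, $U=E_c+\gamma_NW^N+o(\gamma_N)$ uniformly. Inserting this in Eq. (7), we find, uniformly in $g$,

$$
\begin{aligned}
\mathcal E_N(g)&\equiv\gamma_N^{-1}\langle hg,(H-E_c)hg\rangle\\
&=(1+o(1))\sum_j\kappa_j|\hat g_j|^2+\langle W^N,|g|^2\rangle+o(1)\big(1+\|W^N\|_{-s}\big)\|g\|_s^2,
\end{aligned} \tag{15}
$$

where $\kappa_j=\epsilon(2\pi j/N)/\gamma_N$. Also $\|hg\|_0=(1+o(1))\|g\|_0$.

Fix $a$ with $2s+\tfrac12<a<\alpha$. Equation (2) implies $\kappa_j\ge c|j|^a\,\epsilon(1/N)/\gamma_N$, and the last ratio is bounded below. Equation (5) then yields

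$$
\mathcal E_N(g)\ge c\|g\|_{a/2}^2-C\big(1+\|W^N\|_{-s}\big)^{a/(a-2s)}\|g\|_0^2. \tag{16}
$$

By Skorokhod's representation theorem, it suffices to study deterministic sequences of configurations that obey Eq. (14) and have $W^N\to W$ in $H^{-s}$.

*Proof of (ii).* Here $\kappa_j\to\ell^{1/2-\alpha}|2\pi j|^\alpha$. Let $\mathcal E$ be $\ell^{1/2}$ times the form (6), with eigenvalues $\lambda_\nu$. We have $\mathcal E_N(g)\to\mathcal E(g)$ for every trigonometric polynomial $g$. By the min–max principle, the upper limit of $(E_\nu-E_c)/\gamma_N$ is at most $\lambda_\nu$.

By Eq. (16), the corresponding normalized eigenvectors $g$ are bounded in $H^{a/2}$. Along a subsequence they converge in $H^s$ to orthonormal functions $g^\nu$. The potential term in Eq. (15) converges by Eq. (5), and Fatou's lemma applies to the kinetic term. Therefore

$$
\mathcal E(g^\nu)\le\liminf\,(E_\nu-E_c)/\gamma_N\le\lambda_\nu.
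$$

Induction on $\nu$ shows that $g^\nu$ is an eigenfunction with eigenvalue $\lambda_\nu$, and that the eigenvalues converge. The weights $F_\nu/N$ tend to $|\langle1,g^\nu\rangle|^2$. These limits sum to one because the eigenfunctions are complete, so the spectral measures converge weakly. Since $\gamma_N/\Gamma\to\ell^{-1/2}$, this proves (ii). ∎

*Proof of (i).* The trial function $g=1$ shows that $(E_1-E_c)/\gamma_N\le\hat W_0+o(1)$. By Eqs. (15) and (16), $\sum_j\kappa_j|\hat g_j|^2$ stays bounded for the ground state. Now $\epsilon(1/N)/\gamma_N\to\infty$, so the ground state tends to a constant in $H^s$. Thus $F_1/N\to1$ and $(E_1-E_c)/\gamma_N\to\hat W_0$, which is a standard Gaussian variable. ∎

We need two further consequences. First, Eq. (16) bounds the number of levels below a fixed $x$ by $C_x(1+\|W^N\|_{-s})^{1/(a-2s)}$, and this exponent is less than 2. When Eq. (14) fails, the number is at most $N$. The counts are therefore uniformly integrable. In case (ii) it follows that $n_N$ converges, at continuity points, to the averaged counting function $\mathcal N_\ell$ of $\mathcal H_\ell$ per unit length.

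Second, Eq. (5) with $a=\alpha$ gives

$$
\ell^\alpha\mathcal H_\ell\ge-C\big(1+\ell^{\alpha-1/2}\|W\|_{-s}\big)^{\alpha/(\alpha-2s)}.
$$

The power of $\ell$ on the right is less than $2\alpha$, by Eq. (4). Hence, for some $\vartheta\in(0,\alpha)$ and $\Lambda=\ell^{\alpha-\vartheta}$,

$$
P_\ell\equiv\mathbb P(\inf\operatorname{spec}\mathcal H_\ell\le-\Lambda)\to0\qquad(\ell\to\infty). \tag{17}
$$

### D. Absorption of a long ring

We compare a long ring with a ring of $L=\lfloor\ell N^*\rfloor\le N$ molecules. In this subsection energies are measured from $E_c$ in units of $\Gamma$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to unnormalized sums over $\mathbb Z$. Fix $z$ with $\operatorname{Im}z>0$, and let $G_N=\int(x-z)^{-1}A_N(dx)$. Constants may depend on $z$, but not on $\ell$, which we take large.

Build the short ring, with Hamiltonian $H'$, from the displacements of the long ring in the window $0\le n<L$. Put

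$$
v=(H-\bar z)^{-1}1,\qquad w=(H'-z)^{-1}1,
$$

regarded as periodic sequences on $\mathbb Z$. Translation invariance gives $\mathbb E\bar v_n=G_N$ and $\mathbb Ew_n=G_L$. It also bounds $\mathbb E|v_n|^2$ and $\mathbb E|w_n|^2$ by $(\operatorname{Im}z)^{-2}$.

Let $\mathcal G$ be the event that $H'\ge-\Lambda$ and that, for all $n\in\mathbb Z$, $\sigma|\xi_n|\le\frac1{10}[1+\operatorname{dist}(n,\text{window})]$. The second condition fails with probability at most $C_pL\sigma^p$, for every large $p$. Thus $\limsup\mathbb P(\mathcal G^c)\le P_\ell$ by part (ii).

On $\mathcal G$, both rings satisfy $|c_{n,r}|\le C|r|^{-\mu}$ for $n$ in the window. The small parameter will be

$$
\delta=\Gamma^{-1}\sum_r|r|^{-\mu}\min(1,r^2/L^2),\qquad \limsup_{\sigma\to0}\delta\le C\ell^{-\alpha},
$$

where we used Eq. (3).

Choose cutoff functions $0\le\theta,\rho\le1$ with Lipschitz constants $C/L$. The function $\theta$ is supported in $[0.4L,0.6L]$ and has $\sum_n\theta_n\ge cL$. The function $\rho$ equals one on $[0.3L,0.7L]$ and is supported in $[0.2L,0.8L]$. Let $T$ be the Hamiltonian with all hops longer than $L/10$ removed. Its rows in the support of $\rho$ are the same for both rings.

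The equations for $v$ and $w$ give, on $\mathcal G$,

$$
\sum_n\theta_n(\bar v_n-w_n)=(v,\theta H'w)-(Hv,\theta w)=(\rho v,[\theta,T]\rho w)+\mathcal R. \tag{18}
$$

The remainder $\mathcal R$ contains only the long hops, so $\mathbb E\,1_{\mathcal G}|\mathcal R|\le C\delta L$.

Next we bound the commutator. For $u$ supported in the support of $\rho$, the form

$$
Q(u)=(u,Tu)+2\Lambda\|u\|^2
$$

is nonnegative. Indeed, $H'\ge-\Lambda$, and the long hops have norm at most $C\delta\le\Lambda$.

Apply this positivity to $e^{\pm i\tau\theta}u$, with $\tau>0$. The inequality $|e^{iy}-1-iy|\le y^2/2$ and the Schur test give

$$
|(u,[\theta,T]u)|\le\tau^{-1}Q(u)+C\tau\delta\|u\|^2.
$$

The operator $i[\theta,T]$ is Hermitian, and the right side is a nonnegative form. Consequently,

$$
|(u,[\theta,T]u')|\le\tau^{-1}\big[Q(u)+Q(u')\big]+C\tau\delta\big(\|u\|^2+\|u'\|^2\big). \tag{19}
$$

To estimate $Q(\rho v)$, we use the localization identity

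$$
(\rho v,T\rho v)=\operatorname{Re}(\rho^2v,Tv)-\tfrac12\sum_{n,m}T_{nm}(\rho_n-\rho_m)^2\operatorname{Re}(\bar v_nv_m).
$$

On the support of $\rho$, $Tv$ equals $1+\bar zv$ up to the long hops. The moment bound on $v_n$ therefore gives $\mathbb E\,1_{\mathcal G}Q(\rho v)\le C\Lambda L$. The same holds for $w$.

Take $\tau=\sqrt{\Lambda/\delta}$ in Eq. (19) and average Eq. (18). By the Cauchy–Schwarz inequality, the event $\mathcal G^c$ contributes at most $CL\,\mathbb P(\mathcal G^c)^{1/2}$ to the average of its left side. Dividing by $\sum_n\theta_n$, we obtain, uniformly in $N\ge L$,

$$
\limsup_{\sigma\to0}|G_N-G_L|\le C\big(\ell^{-\vartheta/2}+P_\ell^{1/2}\big). \tag{20}
$$

The right side vanishes as $\ell\to\infty$. By part (ii), $A_L$ tends to the averaged spectral measure $\mathcal A_\ell$ of the constant function for $\mathcal H_\ell$. It remains to find the limit of $\mathcal A_\ell$.

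Smooth the noise on the circle of length $\ell\ge1$, so that its covariance $\varrho$ is nonnegative and has integral one. The Feynman–Kac formula and the Gaussian average express the Laplace transform of the averaged line as $\mathbb Ee^I$, where

$$
I=\tfrac12\int_0^t\!\!\int_0^t\varrho(X_u-X_{u'})\,du\,du'.
$$

Jensen's inequality and the stationarity of increments give, for $p>0$,

$$
\mathbb Ee^{pI}\le\mathbb E\exp\Big(pt\int_0^t\varrho(X_u)\,du\Big).
$$

The transition density on the circle is at most $1+Cu^{-1/\alpha}$, which is integrable at $u=0$. Khasminskii's lemma states that a nonnegative additive functional with expectation at most $1/2$, from every starting point, has exponential moment at most 2. Applied on short time intervals, it bounds $\mathbb Ee^{pI}$ uniformly in the smoothing and in $\ell$.

We may therefore remove the smoothing. The spectral measures converge by the argument of Sec. III C, and both sides are uniformly integrable. This gives Eq. (13) for $\mathcal A_\ell$, with the local time wrapped around the circle. Wrapping has no effect once $\ell$ exceeds the diameter of the path, so we may also let $\ell\to\infty$.

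By scaling, $\int l_t^2$ has the law of $t^{2-1/\alpha}\int l_1^2$. The right side of Eq. (13) thus tends to one as $t\to0$, and $\mathcal A_\ell$ converges weakly to a probability measure $\mathcal A$. The logarithm of its Laplace transform behaves as $ct^{2-1/\alpha}$ for small $t$. This is not linear in $t$, so $\mathcal A$ is not a point mass. Together with Eq. (20), this proves $A_N\to\mathcal A$.

### E. Density of states of a long ring

First replace $\xi_n$ by zero whenever $\sigma|\xi_n|>1/10$. Each replacement changes $H$ by a matrix of rank at most two. Hence $n_N$ changes by at most $2N^*\,\mathbb P(\sigma|\xi_0|>1/10)$, which tends to zero. We may now assume $|c_{n,r}|\le C|r|^{-\mu}$.

Fix a small $\omega>0$ and put $K=\lfloor mN^*\rfloor$, with $m$ large. Let $n^{\rm op}$ be the analogue of $n_N$ for an open chain of $K$ molecules. We claim that, for small $\sigma$ and all $N\ge K/\omega$,

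$$
(1-C\omega)\,n^{\rm op}(x-\omega)\le n_N(x)\le(1+C\omega)\,n^{\rm op}(x+\omega). \tag{21}
$$

For the lower bound, choose at least $(1-C\omega)N/K$ arcs of $K$ sites, separated by gaps of at least $\omega K$. The restriction of $H$ to these arcs differs from a direct sum of open chains by an operator of norm at most $C\epsilon(1/\omega K)$. For large $m$ this is less than $\omega\Gamma$, and the min–max principle applies.

For the upper bound, cover the ring by at most $(1+C\omega)N/K$ equally spaced arcs of $K$ sites, with overlaps of at least $\omega K$. Take a partition $\sum_i\rho_i^2=1$ supported on these arcs, with Lipschitz constants $C/(\omega K)$. The localization identity and Eq. (3) give

$$
\Big\|H-\sum_i\rho_iH\rho_i\Big\|\le C\epsilon(1/\omega K).
$$

On each arc, $H$ differs from an open chain by at most the same amount. The map $\psi\mapsto(\rho_i\psi)_i$ is an isometry, so the min–max principle gives the upper bound.

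Equation (21) implies $n_N(x)\le(1+C\omega)n_L(x+2\omega)+o(1)$ for any two sizes $N,L\ge K/\omega$, in either order. Taking both proportional to $N^*$ shows that $\mathcal N_\ell$ has a limit $\mathcal N$ as $\ell\to\infty$. Taking $N/N^*\to\infty$ then shows that $n_N\to\mathcal N$ at continuity points. This completes the proof of (iii). ∎

## IV. DISCUSSION OF THE EARLIER RESULTS

The two observables of Refs. [7,8] follow from part (iii). Any width defined by continuity points of the quantile function of $\mathcal A$ is asymptotically a universal multiple of $\Gamma$.

The radiative rate enhancement is the mean oscillator strength per state. Let $\mathcal I$ be a bounded interval of scaled energies, with no atoms at its ends, to which $\mathcal A$ and $\mathcal N$ give positive weight. Then

$$
\frac{\mathbb E\sum_{x_\nu\in\mathcal I}F_\nu}{\mathbb E\,\#\{\nu:x_\nu\in\mathcal I\}}\simeq N^*\,\frac{\mathcal A(\mathcal I)}{\mathcal N(\mathcal I)}. \tag{22}
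$$

Consider first the nearest-neighbor model, with $f=|x|^{-3}$ and longitudinal displacements of unit variance. Equations (9) and (10) give

$$
\Phi(k)=24(1-\cos k)+18(1+\cos k),\qquad D=1764\operatorname{Var}(\xi_0^2)+36.
$$

For Gaussian displacements $D=3564$. Restoring $J$, the squared width of the line for $1\ll N\ll N^*$ is

$$
\gamma_N^2=\frac{3564\,J^2\sigma^4}{N}. \tag{23}
$$

For long chains, $N^*\simeq3564^{-1/3}\sigma^{-4/3}$ and $\Gamma\simeq3564^{2/3}J\sigma^{8/3}$.

Dropping the second term of $\Phi$ gives $D=576\operatorname{Var}(\xi_0^2)+576$, which is 1728 in the Gaussian case. The value in Ref. [8] is thus correct for the diagonal matrix element. As a squared linewidth, it is too small by the factor $33/16$. The error can have either sign: for displacements $\xi_n=\pm1$, the diagonal element gives 576, whereas $D=36$.

A ring of three molecules provides a direct check. Let its bond lengths be $1+\sigma u_i$, with $\sum_iu_i=0$. Ordinary perturbation theory gives $E_1=-2-(4+1)\sigma^2\sum_iu_i^2+O(\sigma^3)$. The 4 comes from the diagonal element and the 1 from double scattering. Equation (8) gives the same result, since $\Phi(2\pi/3)=36+9$.

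With all dipolar couplings and longitudinal Gaussian displacements,

$$
\Phi(k)=24\sum_{r\ge1}\frac{1-\cos kr}{r^5}+18\,\frac{\big(\sum_{r\ge1}r^{-4}\sin kr\big)^2}{\sum_{r\ge1}r^{-3}(1-\cos kr)},\qquad D=\frac1\pi\int_{-\pi}^\pi\Phi(k)^2dk.
$$

Equation (12) yields

$$
N^*\simeq D^{-1/3}\sigma^{-4/3}\Big(\tfrac43\ln\tfrac1\sigma\Big)^{2/3},\qquad
\Gamma\simeq J\,D^{2/3}\sigma^{8/3}\Big(\tfrac43\ln\tfrac1\sigma\Big)^{-1/3}. \tag{24}
$$

Transverse displacements change only $D$ and $E_c$. This proves the expectation of Ref. [8] that they leave the scaling intact. For couplings with $5/2<\mu<3$ and $R=\infty$, the exponents do change: $N^*\propto\sigma^{-4/(2\mu-3)}$ and $\Gamma\propto\sigma^{4(\mu-1)/(2\mu-3)}$.

The simulations of Ref. [7], as quoted in Ref. [8], were fitted over $0.025<\sigma<0.08$ with exponents $-1.64$ for the enhancement and $2.84$ for the width. An eight-point midpoint rule, evaluated by hand, gives $D\approx2.8\times10^3$ for the dipolar chain. With $\epsilon(k)\approx k^2(3/2-\ln k)$, Eq. (12) then gives $N^*\approx9$ at $\sigma=0.05$. The local exponents there are about $-1.6$ and $2.8$. No parameter is fitted, but the comparison is only indicative because $N^*$ is small.

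## V. CONCLUSION

Weak configurational disorder acts on the bright excitons as white noise of strength $D\sigma^4$, with $D$ given by Eqs. (9) and (10). This proves the exponents estimated in Ref. [8], corrects the narrowing law behind them, and determines the line shape. The line is Gaussian for $1\ll N\ll N^*$ and has a universal white-noise shape for $N\gg N^*$. The operator $\mathcal H_\ell$ describes the crossover.

The results are limits as $\sigma\to0$, without convergence rates. Convergence of the line is weak, so it controls integrated intensities rather than peak heights. Our proof does not cover $\mu\le5/2$ or degenerate displacement laws with $D=0$.

## References

[1] E. W. Knapp, Chem. Phys. **85**, 73 (1984).

[2] H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960).

[3] B. I. Halperin, Phys. Rev. **139**, A104 (1965).

[4] M. Fukushima and S. Nakao, Z. Wahrsch. Verw. Gebiete **37**, 267 (1977).

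[5] A. V. Malyshev and V. A. Malyshev, arXiv:cond-mat/0102051; J. A. Klugkist, V. A. Malyshev, and J. Knoester, Phys. Rev. Lett. **100**, 216403 (2008).

[6] D. B. Balagurov, G. C. La Rocca, and V. M. Agranovich, arXiv:cond-mat/0302312.

[7] H. Fidder, J. Knoester, and D. A. Wiersma, J. Chem. Phys. **95**, 7880 (1991).

[8] V. A. Malyshev and F. Domínguez-Adame, Chem. Phys. Lett. **313**, 255 (1999); arXiv:cond-mat/9908437.

[9] V. Malyshev and P. Moreno, Phys. Rev. B **51**, 14587 (1995).

[10] M. Hairer and C. Labbé, Electron. Commun. Probab. **20**, no. 43 (2015).

[11] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987).

[12] X. Chen, *Random Walk Intersections* (American Mathematical Society, Providence, 2010); P. Y. Gaudreau Lamarre, P. Ghosal, and Y. Liao, arXiv:1908.08422.

[13] W. Hoeffding and H. Robbins, Duke Math. J. **15**, 773 (1948).
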